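\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\stSP}{\textup{stSP}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A Simpler Reduction from Minimum-Weight 4-Clique\\ to Partially Dynamic Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saha, Vassilevska Williams, Xu and Ye proved that maintaining the exact distance between two vertices of a weighted undirected graph, under insertions only or deletions only, takes $n^{4-o(1)}$ total time if Minimum-Weight $4$-Clique does. We give a simpler proof, for the same simple undirected graphs and the same range of weights.

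We observe that in a layered graph, one counter added to the weights lets insertions simulate overwriting all the edges between two consecutive layers. The reduction can then be designed and checked as if outdated edges disappeared. It uses only the input weights, and two of the four original gadgets are replaced by writing a single edge.
\end{abstract}

\section{Introduction}

The $s$-$t$ Shortest Path problem (\stSP{}) asks for the distance between two fixed vertices of a weighted graph. A \emph{partially dynamic} algorithm maintains this distance while edges are only inserted (the incremental setting) or only deleted (the decremental setting). With $n$ vertices and $m$ edges, calling Dijkstra's algorithm after each update takes $\widetilde O(m^2)\le\widetilde O(n^4)$ time in total. Without weights, the technique of Even and Shiloach~\cite{ES81} needs only $O(mn)$ time.

Several reductions relate the weighted case to static problems. Roditty and Zwick~\cite{RZ11} reduced All-Pairs Shortest Paths to the single-source version, and Abboud and Vassilevska Williams~\cite{AV14} reduced it to \stSP{}. These reductions can give at most cubic bounds. Probst Gutenberg, Vassilevska Williams and Wein~\cite{PVW20} obtained an $m^{2-o(1)}$ bound for very sparse graphs from the $k$-Cycle hypothesis. Saha, Vassilevska Williams, Xu and Ye~\cite{SVXY24} then reached the cost of recomputation at every density. They assumed the Minimum-Weight $4$-Clique hypothesis: for no $\eps>0$ can a lightest $4$-clique of an $n$-vertex graph with nonnegative integer edge weights be found in $O(n^{4-\eps})$ time.

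\begin{theorem}[{\cite[Theorem 1.1]{SVXY24}}]\label{thm:main}
The Minimum-Weight $4$-Clique hypothesis implies that every incremental algorithm and every decremental algorithm for \stSP{} on $n$-vertex undirected graphs needs $n^{4-o(1)}$ total time.
\end{theorem}

Their reduction makes one query for each pair of clique vertices. The difficulty is that edges inserted for earlier queries stay in the graph. They handle this with four three-layer gadgets and with weight offsets on three scales: two for the nested loops, and one to keep undirected paths from turning back. They then show that, in the accumulated graph, the paths below a query-dependent threshold correspond to cliques. Most of this work concerns edges that the reduction no longer wants.

\begin{question}
Can the reduction be designed and verified as though outdated edges had been removed?
\end{question}

\paragraph{A Simpler Proof.}
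It can. We prove the following unconditional statement, of which Theorem~\ref{thm:main} is an immediate consequence.

\begin{theorem}\label{thm:reduction}
Suppose that incremental or decremental \stSP{} can be solved in total time $T(N,R)$ on simple undirected $N$-vertex graphs with weights in $\{1,\dots,R\}$. Then Minimum-Weight $4$-Clique on $n$-vertex graphs with weights in $\{0,\dots,U\}$, where $U\ge1$, can be solved in time
\[
T\bigl(10n+2,\;O(n^2U)\bigr)+O(n^2).
\]
\end{theorem}

The idea is to give each batch of inserted edges a positive stamp from a counter that runs down, and to make the stamp the leading digit of the weight. A shortest path then uses, if it can, exactly one edge between each two consecutive layers, and takes that edge from the newest batch. This single observation (Lemma~\ref{lem:overwrite}) excludes both outdated edges and paths that turn back, and it does not mention cliques. It replaces the three scales of offsets, the separate bound on the number of hops, and the threshold analysis. What remains is a double loop, in any order, whose correctness is checked by following one path.

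Alman and Vassilevska Williams~\cite{AV26} recently refuted the Minimum-Weight $k$-Clique hypothesis for polynomially bounded weights. We make no use of their result, but it is our reason for stating the reduction separately. Theorem~\ref{thm:reduction}, like the original reduction, transfers to \stSP{} whatever exponent Minimum-Weight $4$-Clique turns out to have. It also gives an $n^{4-o(1)}$ bound for combinatorial algorithms, provided that these need $n^{4-o(1)}$ time to detect a $4$-clique.

\paragraph{Relation to Earlier Reductions.}
Our proof simplifies that of~\cite{SVXY24} and keeps two of its ingredients. One is the encoding of a $4$-clique as a layered path with one query per pair of vertices, which builds on~\cite{RZ11,AV14,JX22}. The other is their idea of avoiding parallel edges by passing through a middle layer along a different cyclic shift in each round. Our matchings $x\mapsto d-x$ are those shifts up to relabeling. We need them in two places instead of four, because in the other two a single edge per query suffices.

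Offsets that make a shortest path prefer the edges of the current round also appear in~\cite{RZ11,AV14,SVXY24}. Our contribution is to assign them by one rule, independent of the reduction, and to use this rule to shorten the construction. General simulations of deletions by insertions, such as that of Peng and Rubinstein~\cite{PR22}, need worst-case update bounds. Lemma~\ref{lem:overwrite} is specific to layered shortest paths, but it applies to total time.

\subsection{Preliminaries}

We write $\dist_H(s,t)$ for the distance from $s$ to $t$ in $H$, and $\Z_n$ for the integers modulo $n$. Total time includes preprocessing, updates and queries. Arithmetic on weights takes constant time, as it does on the word RAM when they are polynomially bounded. Our update sequence is fixed before the first query, so the reduction also applies to offline algorithms and to randomized algorithms that assume an oblivious adversary.

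\subsection{Organization}

Section~\ref{sec:proof} contains the entire proof of Theorems~\ref{thm:main} and~\ref{thm:reduction}. Appendix~\ref{app:sparse} derives the bound in terms of $m$.

\section{The Lower Bound for Partially Dynamic Shortest Paths}\label{sec:proof}

We first show how to overwrite edges without deleting them, and then give the reduction.

\begin{definition}[Writes and Routes]
Fix disjoint vertex sets $L_0=\{s\},L_1,\dots,L_{k-1},L_k=\{t\}$. For $1\le i\le k$ we keep an edge set $E_i\subseteq L_{i-1}\times L_i$, initially empty. A \textbf{write} to $E_i$ discards its contents and replaces them by a new set of edges, each with a \textbf{cost} in $\{0,\dots,W\}$. A \textbf{route} is a path $(v_0,\dots,v_k)$ such that $(v_{i-1},v_i)$ currently belongs to $E_i$ for every $i$. Its cost is the sum of the costs of its edges.
\end{definition}

\begin{lemma}[Overwriting]\label{lem:overwrite}
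Consider a sequence of $Q$ writes in which no pair of vertices is written twice, and let $M=kW+1$. Give each edge of the $q$-th write the stamp $Q+1-q$ and the weight
\[
M\cdot\mathrm{stamp}+\mathrm{cost}.
\]
Let $H_q$ be the simple undirected graph formed by all edges of the first $q$ writes, discarded or not. If a route exists after the $q$-th write, then the minimum cost of a route is $\dist_{H_q}(s,t)\bmod M$.
\end{lemma}

\begin{proof}
Let $\sigma_i\ge1$ be the stamp of the latest write to $E_i$, and let $\sigma=\sigma_1+\dots+\sigma_k$. For each $i$, an $s$-$t$ path in $H_q$ uses at least one edge between $L_{i-1}$ and $L_i$. Every such edge has stamp at least $\sigma_i$, with equality exactly when it currently belongs to $E_i$. So the stamps on the path sum to at least $\sigma$, with equality exactly when the path is a route. Hence a route of cost $z$ has weight $M\sigma+z$, where $0\le z\le kW<M$, while every other $s$-$t$ path has weight at least $M(\sigma+1)$.
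\end{proof}

\paragraph{Encoding 4-Cliques.}
Identify the vertices of the Minimum-Weight $4$-Clique instance with $\Z_n$, and let $\wt(x,y)\le U$ be the weight of the edge $\{x,y\}$. Put $W=6U+1$, and set $\wt(x,y)=W$ if $x$ and $y$ are equal or nonadjacent. Then
\[
\wt(a,b,c,d):=\wt(a,d)+\wt(a,b)+\wt(b,d)+\wt(b,c)+\wt(c,d)+\wt(c,a)
\]
is less than $W$ exactly when $a,b,c,d$ form a $4$-clique, and in that case it is the weight of the clique. It therefore suffices to minimize this sum over $\Z_n^4$.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take $k=11$, and let $L_1,\dots,L_{10}$ be copies of $\Z_n$. Perform the following writes. An edge costs $0$ unless a cost is given.
\begin{enumerate}
\item Write all of $L_{i-1}\times L_i$ to $E_i$ for $i=1,3,6,9,11$. In $E_3$, $E_6$ and $E_9$, the edge $(x,y)$ costs $\wt(x,y)$.
\item For each $d\in\Z_n$:
\begin{enumerate}
\item Write the matching $\{(x,d-x):x\in\Z_n\}$ to each of $E_4,E_5,E_7,E_8$. In $E_4$ and $E_7$, the edge $(x,d-x)$ costs $\wt(x,d)$.
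\item For each $a\in\Z_n$: write the single edge $(d,a)$ to $E_2$, with cost $\wt(a,d)$; write the single edge $(a,d)$ to $E_{10}$; and ask for the minimum cost of a route.
\end{enumerate}
\end{enumerate}

Consider the query for $(d,a)$. The single edges in $E_2$ and $E_{10}$ fix both ends of a route, and crossing the matching twice leads from $x$ back to $x$. So the routes are exactly
\[
(s,\ d,\ a,\ b,\ d-b,\ b,\ c,\ d-c,\ c,\ a,\ d,\ t),\qquad b,c\in\Z_n.
\]
The edges of this route in $E_2,E_3,E_4,E_6,E_7,E_9$ carry, in order, the six terms of $\wt(a,b,c,d)$, and its other edges cost $0$. The smallest of the $n^2$ answers is thus the desired minimum. Given the best pair $(d,a)$, we can find $b$ and $c$ by trying all $n^2$ choices.

No pair of vertices is written twice. Step 1 runs once, Step 2(a) writes $(x,y)$ only when $d=x+y$, and the edges of Step 2(b) determine $(d,a)$. By Lemma~\ref{lem:overwrite}, each answer is therefore the $s$-$t$ distance, modulo $M$, in one of the simple undirected graphs $H_0\subseteq H_1\subseteq\dots\subseteq H_Q$. An incremental algorithm passes through all these graphs if we insert the edges in the order they are written. A decremental algorithm does so if we start from $H_Q$ and delete the edges in the opposite order.

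There are $10n+2$ vertices, $9n^2+2n$ edges and $Q=2n^2+4n+5$ writes. The weights are positive integers of size at most $MQ+W=O(n^2U)$, and the work outside the \stSP{} algorithm is $O(n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:reduction}, total time $O(N^{4-\eps})$ in either setting would solve Minimum-Weight $4$-Clique in $O(n^{4-\eps}+n^2)$ time. The hypothesis excludes this for every $\eps>0$.
\end{proof}

\appendix

\section{The Lower Bound at Other Densities}\label{app:sparse}

The padding argument of~\cite[Appendix A.2]{SVXY24} applies to our construction as well.

\begin{corollary}
The Minimum-Weight $4$-Clique hypothesis implies that, for $N-1\le m\le\binom N2$, incremental and decremental \stSP{} need $m^{2-o(1)}$ total time on simple undirected graphs with $N$ vertices and $m$ edges.
\end{corollary}

\begin{proof}
Take $m$ large and $n=\lfloor\sqrt m/12\rfloor$. The graph $H_Q$ has $10n+2\le N$ vertices and $9n^2+2n\le m$ edges. Add isolated vertices until there are $N$. Add arbitrary further edges until there are $m$, inserting them after the last query or deleting them before the first. No answer changes, so total time $O(m^{2-\eps})$ would solve Minimum-Weight $4$-Clique in $O(n^{4-2\eps}+n^2)$ time.
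\end{proof}

\end{document}
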